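\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\wh{\widehat}

\begin{document}

\title{Counting chords in clasp diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorems of Hugelmeyer and of Mostovoy and Polyak, every knot has a clasp diagram, and even a descending one. We make these theorems quantitative. A knot with $c$ crossings has a clasp diagram with $O(c\log c)$ chords and a descending clasp diagram with $O(c^2)$ chords.

Both estimates hold also for singular knots, and in this generality both are sharp up to a constant factor. For knots without double points we obtain, in addition, estimates of optimal order in terms of the arc index and the petal number.
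\end{abstract}

\maketitle

\section{Introduction}

A clasp diagram describes a knot as a straight line with clasps attached along chords that lie at different heights. Any collection of chords gives a knot, and erasing a chord is a crossing change. For this reason the Alexander polynomial and the Vassiliev invariants are given by simple formulae in terms of clasp diagrams \cite{MP}. How useful these formulae are depends on the number of chords, and it is natural to compare this number with the number of crossings.

Here we show that a knot with $c$ crossings needs only $O(c\log c)$ chords. If the diagram is required to be descending, so that the heights are dictated by the positions of the chords, then $O(c^2)$ chords are enough. The same is true for singular knots, which are the objects that enter the theory of Vassiliev invariants. We construct singular knots for which neither estimate can be improved. In particular, in the presence of double points there is no linear bound, and descending diagrams can be almost quadratically larger than unrestricted ones. Whether knots \emph{without} double points satisfy a linear bound is a question that we do not settle.

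The existence of descending diagrams, under the name of signed chord diagrams, is due to Hugelmeyer \cite{H}, who also introduced their minimal number of chords as a knot invariant. Mostovoy and Polyak \cite{MP} defined general clasp diagrams, proved the two representation theorems that we strengthen \cite[Theorems 1 and 2]{MP}, and found a complete set of moves, which will play no role here. They remark that general diagrams should typically be smaller than descending ones, but give no estimate. Their proof goes through the combing of a pure braid, an operation that can lengthen a word exponentially \cite{GS}. We know of no earlier polynomial bound for descending diagrams, and of no subquadratic bound for general ones.

Several of our tools are borrowed. The passage from pure braids to clasp diagrams comes from \cite{MP}. The idea of pulling out a finger at each crossing while the rest of the knot descends is used in \cite{H}, and lines that meet a knot diagram in few points are used in \cite{EHLN}. The factor $\log c$ has a precedent in graph drawing: Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o \cite{SSSV} showed that it is the price of putting the vertices of a graph in convex position, and that square grids have to pay it. Our extremal examples are also grids.

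The definitions and the statements of the four main theorems are in Section~\ref{section:size}. In Section~\ref{section:jumps} we show how to read a clasp diagram off a knot diagram in Morse position, and deduce Theorems~\ref{thm:descending} and~\ref{thm:arc}. Section~\ref{section:upper} contains the proof of Theorem~\ref{thm:upper}, which rests on planar separators. The lower bounds of Theorem~\ref{thm:lower} are proved in Section~\ref{section:lower} by means of linking numbers.

A word on terminology. Knots are long and oriented unless stated otherwise. A \emph{singular knot} is a long curve in $\R^3$ with finitely many (possibly no) transversal double points, considered up to deformation through such curves. Thus it is a curve, and not the linear combination of its resolutions. The \emph{vertices} of its diagram are the crossings and the double points, and $c(K)$ is the least number of vertices in a diagram of $K$.

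\section{The size of a clasp diagram}\label{section:size}

\subsection{Definitions}
We recall the definitions of \cite{MP}. The \emph{skeleton} of a clasp diagram is the $x$-axis. Its \emph{chords} are finitely many semicircles in the half-plane $y\leq 0$, whose endpoints, or \emph{feet}, are distinct points of the skeleton. The chords carry signs and are totally ordered by \emph{height}. (Putting the chords on the other side of the skeleton amounts to taking mirror images, which affects none of our estimates.)

To obtain a knot, push two thin fingers out of the skeleton along each chord, one from each foot, and hook them together in a clasp of the given sign. Where two chords intersect, the fingers of the higher chord pass over those of the lower one. The result depends only on the relative heights of intersecting chords. Erasing a chord has the effect of a crossing change in its clasp.

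Some chords may be declared \emph{special}. In the clasp of a special chord one of the two crossings is replaced by a double point, so that the diagram represents a singular knot. The remaining chords are \emph{ordinary}.

A diagram is \emph{descending} if the heights of the chords decrease as their left feet move to the right. We write $n(K)$ for the least total number of chords in a clasp diagram of $K$, and $d(K)$ for the least number in a descending one. For knots, $d(K)$ is the invariant $A(K)$ of \cite{H}. A diagram with $n$ ordinary chords gives a Seifert surface of genus $n$ \cite[Section 3]{MP}, so the genus of a knot satisfies
\begin{equation}\label{eq:genus}
g(K)\leq n(K)\leq d(K).
\end{equation}

\subsection{Upper bounds}

\begin{thm}\label{thm:upper}
There is a constant $C$ such that every singular knot $K$ with $c(K)=c\geq 2$ satisfies
$$n(K)\leq C\,c\log c.$$
\end{thm}

\begin{thm}\label{thm:descending}
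Every singular knot $K$ satisfies $d(K)\leq 64\,c(K)^2$.
\end{thm}

Two other measures of complexity give estimates of the right order for knots without double points. An \emph{arc presentation} places a closed knot in finitely many half-planes with a common boundary line, one arc in each. The least number of arcs is the \emph{arc index} $\alpha(K)$ \cite{Cr}. A \emph{petal diagram} \cite{Ad} is the same as an arc presentation with an odd number $p$ of arcs $a_1,\dots,a_p$, numbered along the knot, whose half-planes come in the cyclic order
\begin{equation}\label{eq:petal}
a_2,a_4,\dots,a_{p-1},\ a_1,a_3,\dots,a_p.
\end{equation}
The least such $p$ is the \emph{petal number} $p(K)$; clearly $\alpha(K)\leq p(K)$.

\begin{thm}\label{thm:arc}
Every knot $K$ satisfies $n(K)\leq 4\alpha(K)^2$ and $d(K)\leq p(K)^2$. Both estimates are sharp up to a constant factor.
\end{thm}

Non-trivial knots satisfy $p(K)\leq 2c(K)-1$ \cite{EHLN}. Hence, in the absence of double points, the constant $64$ in Theorem~\ref{thm:descending} can be replaced by $4$.

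\subsection{Lower bounds}
Theorems~\ref{thm:upper} and~\ref{thm:descending} are attained by the same examples.

\begin{thm}\label{thm:lower}
There is $\eps>0$ such that for every sufficiently large $c$ some singular knot $K$ with $c(K)\leq c$ satisfies
$$n(K)\geq \eps\, c\log c\qquad\text{and}\qquad d(K)\geq\eps\, c^2.$$
\end{thm}

\begin{rem}
The proof of Theorem~\ref{thm:lower} uses the double points in an essential way. For knots without them we can only say that the largest value of $n(K)$ with $c(K)\leq c$ lies between $\lfloor (c-1)/2\rfloor$ and $Cc\log c$; the lower estimate is \eqref{eq:genus} for the torus knots $T(2,2k+1)$. Theorem~\ref{thm:lower} does show that a linear bound cannot come from a construction that also applies to singular knots, as those of \cite{H}, \cite{MP} and the present paper do.
\end{rem}

\section{Knots built from jumps}\label{section:jumps}

\subsection{Twist diagrams}
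Let $z$ be the vertical coordinate. Consider a long unknot in the plane $y=0$ made of vertical \emph{strands} on the lines $x=1,\dots,N$, with $N$ odd. The first strand is unbounded above and the last one below. The strands $i$ and $i+1$ are joined by a cup if $i$ is odd and by a cap if $i$ is even. Thus the odd strands are directed downwards.

For $i<j$, a \emph{twist} $A_{i,j}^{\pm1}$ is a full twist of the strands $i$ and $j$, performed along a horizontal arc in the half-space $y<0$. If the two strands have opposite directions we also allow \emph{special} twists, in which one of the two crossings is a double point. A \emph{twist diagram} is an unknot as above with finitely many twists at distinct levels. Stretching its caps upwards and its cups downwards turns it into the short-circuit closure \cite{MS} of a word in the standard generators of the pure braid group; words are read from top to bottom. We call a twist diagram \emph{combed} if the first indices of its twists are all odd and do not decrease from top to bottom.

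The next lemma is essentially contained in \cite[Sections 5.3 and 5.4]{MP}.

\begin{lem}\label{lem:twist}
A singular knot given by a twist diagram with $\ell$ twists has a clasp diagram with at most $2\ell$ chords. If the twist diagram is combed, the clasp diagram can be chosen descending.
\end{lem}

\begin{proof}
Suppose first that every twist joins strands of opposite directions. Straighten the unknot onto the $x$-axis and look from above. Each twist becomes one chord, which is special if the twist is special, and the heights of the chords are the levels of the twists \cite[Section 5.3]{MP}. In the combed case the left feet come in the order of decreasing height, since the odd strands run downwards.

Now let $A_{i,j}^{\pm 1}$ join two strands of the same direction. In a thin horizontal slab around this twist, give the strand $j$ a zigzag, with the cap above the twist and the cup below it. Of the three resulting strands, the middle one is directed opposite to the strand $i$. Call the strand that shares the cap with it the outer one. Let $u$ and $v$ be the positive twists of the strand $i$ with the middle and the outer strand respectively, and let $t$ be the positive twist of the middle and the outer strand. The original twist may be taken to be $v^{\pm1}$.

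The loop $w$ of the strand $i$ around both strands equals $uv$ or $vu$, and $tw$ is central in the pure braid group on these three strands. Therefore
$$
\begin{array}{lll}
v^{-1}=w^{-1}\cdot u,\quad & v=wt\cdot u^{-1}t^{-1}\quad & \text{if } w=uv,\\[2pt]
v=w\cdot u^{-1}, & v^{-1}=w^{-1}t^{-1}\cdot ut & \text{if } w=vu.
\end{array}
$$
Directly under the cap, $w^{\pm1}$ slips off and $t^{\pm1}$ untwists, so the factors before the dot can be deleted. What remains is $u^{\pm1}$, possibly followed by $t^{\pm1}$. Both twists join strands of opposite directions.

Do this for all twists between strands of the same direction. The chord of $u^{\pm1}$ inherits the height and the left foot of the original twist. The chord of $t^{\pm1}$ intersects only the chord of $u^{\pm1}$, lies lower, and has its left foot further to the right. Hence, in the combed case, the higher of any two intersecting chords is the one that starts first. Reordering the heights by the left feet then does not change the knot.
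\end{proof}

\subsection{Jump presentations}
We draw knot diagrams in the $yz$-plane, as seen from the positive $x$-direction. A generic horizontal line meets a diagram in a \emph{row} of points, whose \emph{places} are numbered $1,2,\dots$ in the order of increasing $y$. A \emph{jump presentation} is a diagram in which, going down, the row changes only by the following events:
\begin{itemize}
\item a cap creates, or a cup destroys, two neighbouring points;
\item a point \emph{jumps} from place $k$ to place $l$, passing over all the points in between, or under all of them;
\item two neighbouring points on oppositely directed strands exchange places at a double point. This counts as a jump with $|k-l|=1$.
\end{itemize}
The \emph{cost} of a jump is $k+l$, and the cost of a presentation is the total cost of its jumps. For a long knot the first and the last row consist of one point each, directed downwards. The \emph{strands} are the arcs between consecutive extrema, numbered $1,\dots,N$ along the knot.

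\begin{prop}\label{prop:jump}
A jump presentation of a singular knot $K$ gives a twist diagram of $K$ with the same strands, in which the jumps are replaced, in order, by words of twists with the following properties.
\begin{enumerate}
\item The length of the word is at most the cost of the jump.
\item The word of a jump of the strand $i$ consists of twists of $i$ with other strands $j$ of the current row, at most two for each $j$. Here $j>i$ if the jump passes over, and $j<i$ if it passes under. A double point behaves like an over-jump of the strand with the smaller number.
\end{enumerate}
In particular, $n(K)$ is at most twice the cost of the presentation.
\end{prop}

\begin{proof}
Lift the diagram to $\R^3$ so that the strand $i$ lies in the plane $x=i$, except while it jumps. A cap or a cup joins strands with consecutive numbers, and we lift it to the slab between their planes. Each horizontal section is a configuration of points in the $xy$-plane. To each point at rest attach the ray that leaves it in the positive $y$-direction.

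A jump of the point $i$ from place $k$ to place $l$ is lifted in three steps. The point moves parallel to the $x$-axis to $x=N+1$ if the jump passes over, and to $x=0$ if it passes under. Then it moves parallel to the $y$-axis to its new place. Finally, it returns parallel to the $x$-axis to $x=i$. In the first step it can only cross the rays of points in the places before $k$, and in the third step only those of points in the places before $l$. In each of these two steps a ray is crossed at most once, and its number is greater than $i$ for an over-jump and smaller than $i$ for an under-jump. The second step crosses no rays.

For a double point of the strands $i<j$, bring the $y$-coordinate of the point $i$ close to that of the point $j$. The point $i$ moves parallel to the $x$-axis until it is close to the point $j$, passes through it along a short diagonal segment, and returns parallel to the $x$-axis. It meets only rays whose numbers exceed $i$ and whose places are at most $\max(k,l)$. It meets each of them at most twice, counting the passage through the point $j$. This makes at most $2\max(k,l)-2<k+l$ meetings.

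The lifted curve projects to the given diagram, so it is $K$. Now slide each point along its own line $x=i$ to $y=0$, carrying the rays along. Outside the jumps, this produces the unknot of a twist diagram. Each jump becomes a loop of the point $i$ in the plane punctured at the other points. The complement of the rays is simply connected, so this loop is homotopic to a product of standard loops, one for each crossing of a ray. The standard loop around the point $j$ follows an arc in $y<0$; it is the twist of $i$ and $j$. In the same way, a passage through the point $j$ gives a special twist. The last claim follows from Lemma~\ref{lem:twist}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descending}}
Take a diagram $\gamma$ of $K$ in the $xy$-plane with $c\geq1$ vertices. At each vertex $\nu$ let $\sigma_\nu$ be a short arc, centred at $\nu$, of the branch that is traversed later. We first find a line that contains all the $\sigma_\nu$ and meets the rest of $\gamma$ in few points.

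Choose a spanning tree of the graph formed by the vertices and the bounded edges of $\gamma$. The boundary of its thin neighbourhood is a simple closed curve which crosses $\gamma$ at $4c-2(c-1)=2c+2$ points. It passes each vertex $\nu$ through one of the four adjacent angles. Make a detour there: go to the nearer end of $\sigma_\nu$, run along $\sigma_\nu$, and come back across the earlier branch. This adds two intersections with the earlier branch, one of them at $\nu$. Finally, cut the curve where it crosses the incoming unbounded edge, and extend it to infinity along the two sides of this edge.

We obtain a properly embedded line, which we identify with the $y$-axis by an orientation-preserving diffeomorphism of the plane. The $\sigma_\nu$ and the $4c+1$ intersection points divide the rest of $\gamma$ into $5c+2$ arcs, each lying in a half-plane.

On $\sigma_\nu$ choose two points $\nu'$ and $\nu''$, in this order along $\gamma$. Let $\nu$ lie between them if the later branch passes over, let $\nu$ precede $\nu'$ if it passes under, and let $\nu=\nu'$ if $\nu$ is a double point. Lift $\gamma$ to a curve whose height strictly decreases, except for one spike for each $\nu$. The spike rises vertically at $\nu'$ to a level above all the vertices, runs to $\nu''$, and falls back to the level at which it started. The earlier branch at $\nu$ passes under the top of the spike in the first case, and over the later branch in the second. In the third case it hits the rising side of the spike. So the lifted curve is $K$; its two ends can be made vertical.

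Look at this curve along the $x$-axis. At the top there are $c$ caps, and below them only one point of the row moves at a time. It always belongs to the strand with the smallest number in the row. This number is odd and does not decrease. The other points, at most $2c$ of them, rest on the $y$-axis. Each of the $5c+2$ arcs lies in a half-plane free of resting points, so it can be straightened to a single jump. At a double point the moving point passes through an upward strand, and a small tilt makes the two exchange places.

Thus we have a jump presentation with at most $6c+2\leq 8c$ jumps. By Proposition~\ref{prop:jump}(2), the resulting twist diagram is combed and has at most $4c$ twists for each jump. Lemma~\ref{lem:twist} gives $d(K)\leq 64c^2$. \qed

\subsection{Proof of Theorem~\ref{thm:arc}}
Take an arc presentation with $\alpha$ arcs. Make its axis the $y$-axis, and turn all the half-planes into $x>0$, preserving their order. Seen along the $x$-axis, the knot can be drawn with $\alpha$ horizontal segments, one for each arc, passing over $\alpha$ vertical segments \cite{Cr}. Each horizontal segment is one jump of cost at most $2\alpha$, possibly preceded by a cap or followed by a cup.

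Rotating a clasp diagram by $\pi$ about the $y$-axis shows that $n(K)$ does not depend on the orientation. So we may assume that the rightmost vertical segment points upwards. Cut it, and lead the two ends to infinity on the right of the diagram, using one cup and one cap. The costs do not change, and Proposition~\ref{prop:jump} gives $n(K)\leq 4\alpha^2$.

For a petal diagram with $p=2m+1$ arcs, open the knot by pushing the middle of $a_p$ to infinity. Turn the other half-planes into $x>0$ so that they come from top to bottom in the order \eqref{eq:petal}. The two halves of $a_p$ lie in $x\leq0$ and can be made vertical, the incoming one unbounded above and the outgoing one unbounded below. Now $a_i$ joins the strands $i$ and $i+1$.

Regard $a_{2k}$ as a cap followed by an over-jump of the strand $2k+1$. At that moment no strand in the row has a larger number, so this jump gives no twists. Regard $a_{2k-1}$ as an over-jump of the strand $2k-1$ followed by a cup. It gives at most $2(p-2k+1)$ twists, all with first index $2k-1$. The twist diagram is therefore combed, with at most $2m(m+1)=(p^2-1)/2$ twists, and $d(K)\leq p^2$.

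Finally, the torus knot $T(m,m+1)$, $m\geq2$, has $\alpha\leq p=2m+1$ \cite{Ad} and genus $m(m-1)/2$. By \eqref{eq:genus} both estimates are sharp up to a constant factor. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{section:upper}

Jumps are cheap when they happen near the beginning of the row. We shall cut the diagram into smaller and smaller disks and build each disk at the beginning of the row, before moving its ends to where they belong.

\subsection{Gluing tangles}
A \emph{tangle} is an oriented diagram in a disk, possibly with double points, considered up to isotopy. A jump presentation of a tangle $T$ starts with the empty row and finishes with the row of the ends of $T$, listed in their cyclic order from some first end. Let $\kappa(T)$ be the least cost of a presentation, over all choices of the first end.

If the first point of the final row jumps over all the others, we get a presentation of the same tangle with the next end in the first place. Thus, for a tangle with $b$ ends, any end can be made first, or last, by at most $b$ jumps. We call this \emph{rotation}.

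A single vertex has $\kappa\leq5$: take two caps side by side and exchange the two middle points. For a double point, choose the first end so that these two points have opposite directions.

\begin{lem}\label{lem:glue}
Let $T$ be a connected tangle diagram with at least one end. Suppose that all its vertices lie in disjoint subdisks, which carry tangles $T_1,\dots,T_r$ with $B$ ends in total. Then
$$\kappa(T)\leq\sum_i\kappa(T_i)+6B^2.$$
\end{lem}

\begin{proof}
Outside the subdisks the diagram consists of disjoint arcs. Choose among them a spanning tree connecting the subdisks, and number the subdisks so that each one after the first is joined by an arc of the tree to an earlier one.

Start with a cheapest presentation of $T_1$. Suppose that we have presented the tangle in the disk formed by the first $i-1$ subdisks and a neighbourhood of the tree arcs between them. Let the tree arc leading to $T_i$ start at the point $e$ of the row. Build $T_i$ in front of the whole row; this costs $\kappa(T_i)$. Rotate it so that its end on the tree arc comes last. Then let its ends jump, beginning with the last one, over the old points that precede $e$, and join the last end to $e$ by a cup. Since all the ends of $T_i$ have passed over the old strands, $T_i$ can be slid across these strands to a position next to $e$. So we have presented the next tangle, using at most two jumps for each end of $T_i$.

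When all the $T_i$ are attached, the remaining arcs lie in an annulus, and one of them joins its two boundary circles. Rotate so that the row begins with this arc. The arcs with both ends on the inner circle are then cups.

We have added at most $3B$ jumps. The row never had more than $B$ points during these jumps, so each of them costs at most $2B$.
\end{proof}

\subsection{Pockets}
Fix a diagram of $K$ whose vertex set $V$ has $c$ elements. Join its two unbounded edges at an extra vertex $\infty$, obtaining a connected planar graph. A set of vertices is \emph{connected} if it spans a connected subgraph; complements are taken in $V\cup\{\infty\}$. For $S\subset V$ let $b(S)$ be the number of edges with exactly one end in $S$.

Call $S\subset V$ \emph{solid} if both $S$ and its complement are connected. In this case all the other vertices lie in the unbounded face of the subgraph spanned by $S$. A thin neighbourhood of this subgraph, with its holes filled in, is therefore a disk whose set of vertices is exactly $S$. It carries a tangle with $b(S)$ ends, and we write $\kappa(S)$ for the value of $\kappa$ on this tangle. The disks of disjoint solid sets can be chosen disjoint, and those of nested solid sets nested.

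If $S\subset V$ is connected, its \emph{pockets} are the components of its complement that do not contain $\infty$. Let $\wh S$ be the union of $S$ and its pockets. The pockets and $\wh S$ are solid, and
$$b(\wh S)+\sum_{Q\text{ a pocket of }S}b(Q)=b(S).$$
We need two facts about connected subsets $P,P'$ of $V$.
\begin{enumerate}
\item[(i)] If $P$ lies in a solid set $Z$, then so does $\wh P$.
\item[(ii)] If $P$ and $P'$ are disjoint, then either $\wh P$ and $\wh{P'}$ are disjoint, or one of these two sets lies in a pocket of the other of $P,P'$.
\end{enumerate}
For (i), the complement of $Z$ is connected, contains $\infty$ and misses $P$, so it misses $\wh P$. For (ii), if one of $P,P'$ meets a pocket of the other, it lies in that pocket and (i) applies. Otherwise $P$ lies in the complement of $\wh{P'}$ and $\wh P$ misses $P'$. Being connected, $\wh P$ then lies in the complement of $\wh{P'}$.

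\subsection{The induction}
We use the separator theorem of Lipton and Tarjan \cite{LT}. It states that in a planar graph with $m$ vertices of non-negative weights one can remove at most $\sqrt{8m}$ vertices so that each remaining component carries at most $2/3$ of the total weight.

\begin{prop}\label{prop:induction}
There is a constant $C_1$ such that every connected $S\subset V$ with $|S|=m$ and $b(S)=b$ satisfies
$$\kappa(\wh S)\leq\sum_{Q\text{ a pocket of }S}\kappa(Q)+f(S),\qquad\text{where}\quad f(S)=C_1m\log_2(2m)+288\,b^2.$$
\end{prop}

\begin{proof}
For $m=1$ apply Lemma~\ref{lem:glue} to the vertex and its pockets. Here $B\leq8$, so any $C_1\geq389$ will do.

Let $m\geq2$. Apply the separator theorem twice to the subgraph spanned by $S$: once with equal weights, and once with the weight of a vertex equal to the number of its edges that leave $S$. Let $X$ be the union of the two separators. Split $S$ into connected parts $S_1,\dots,S_r$, namely the single vertices of $X$ and the components of $S\setminus X$. At most $4|X|\leq s$ edges join different parts, where $s=23\sqrt m$. Hence
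\begin{equation}\label{eq:parts}
|S_j|\leq\tfrac23m,\qquad b(S_j)\leq\tfrac23b+s,\qquad\sum_jb(S_j)\leq b+2s.
\end{equation}

Let $\P$ consist of the $S_j$ and the pockets of $S$. It is a partition of $\wh S$ into connected sets, and $\sum_{P\in\P}b(P)\leq2b+2s$. A pocket $Q$ of $S$ has no pockets of its own, so $\wh Q=Q$.

Call $\wh S$ and the pockets of all the $S_j$ \emph{cells}. Each cell is solid and is a union of members of $\P$. By (i) and (ii), each cell is the disjoint union of the maximal sets $\wh P$, $P\in\P$, that it contains.

Each $\wh P$ is maximal in exactly one cell. Indeed, by (ii), the sets $\wh{P_1}$ strictly containing $\wh P$ form a chain, and $\wh P$ lies in one pocket of each such $P_1$. These pockets and $\wh S$ are all the cells that contain $\wh P$. All but the smallest of them contain the least member of the chain, and the smallest contains no member of the chain.

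Apply Lemma~\ref{lem:glue} to each cell and add the inequalities. Since $b(\wh P)\leq b(P)$, we get
$$\kappa(\wh S)+\sum_j\ \sum_{R\text{ a pocket of }S_j}\kappa(R)\ \leq\ \sum_j\kappa(\wh{S_j})+\sum_{Q\text{ a pocket of }S}\kappa(Q)+6(2b+2s)^2.$$
All the terms are finite, by the same lemma applied to single vertices. We insert the induction hypothesis for the $S_j$ and cancel the terms $\kappa(R)$. It remains to check that
$$\sum_jf(S_j)+48(b^2+s^2)\leq f(S).$$
By \eqref{eq:parts},
$$\sum_j|S_j|\log_2(2|S_j|)\leq m\log_2(2m)-m\log_2\tfrac32,\qquad
\sum_jb(S_j)^2\leq\left(\tfrac23b+s\right)(b+2s)\leq\tfrac56b^2+11s^2.$$
The terms with $b^2$ add up to $(240+48)b^2=288b^2$. The terms with $s^2$ add up to $3216s^2=3216\cdot529\,m$, which is at most $C_1m\log_2\frac32$ for $C_1=3\cdot10^6$.
\end{proof}

The set $V$ is connected, has no pockets, and $b(V)=2$. Therefore $\kappa(V)\leq C_1c\log_2(2c)+1152$. Rotate the presentation so that the incoming end is the last one, and join it by a cup to a vertical strand that comes from above, to the right of the diagram. This is a jump presentation of $K$ of cost at most $\kappa(V)+3$. Proposition~\ref{prop:jump} now gives Theorem~\ref{thm:upper}. \qed

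\section{Proof of Theorem~\ref{thm:lower}}\label{section:lower}

\subsection{The examples}
We use the theorem of Fishburn and Graham on lexicographic arrays \cite[Theorem 1]{FG}; see also \cite{BST}. In dimension four it provides a number $M\geq4$ with the following property. For every injective real function on $\{1,\dots,M\}^4$ there is a product of four $4$-element subsets on which the values are ordered lexicographically, after permuting the coordinates and reversing some of them. In particular, this product has a \emph{leading} coordinate: whenever two of its points differ in this coordinate, it alone decides which value is larger. Set $q=M^2$.

Let $N$ be a multiple of $q$. In the square $[0,N+1]^2$ of the $xy$-plane draw the $N$ \emph{rows} $y=i$ and the $N$ \emph{columns} $x=j$, where $1\leq i,j\leq N$. We call both kinds of segments \emph{lines}, and make all their intersections double points.

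Join the lines, by arcs outside the square, into one long curve that traverses first all the rows and then all the columns. Within each of the two families, order the lines by the residue of their number modulo $q$, taken in $\{1,\dots,q\}$, and order lines with equal residues by their number. The $2N+1$ joining arcs can be drawn with $O(N^2)$ crossings, which we resolve arbitrarily. Call the resulting singular knot $K_N$. Then $c(K_N)=O(N^2)$.

Fix a clasp diagram $D$ of $K_N$. Its special chords correspond to the points of the grid, and we define the \emph{height} of such a point to be the height of its chord. The feet of the special chords cut the skeleton into intervals, which correspond to the edges of $K_N$, viewed as a graph whose vertices are the double points. So each foot of an ordinary chord lies on a definite edge. The lines correspond to disjoint intervals of the skeleton, in the order described above.

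\subsection{Linked rectangles}
Two rows and two columns determine a cycle in $K_N$, which we call a \emph{rectangle}.

\begin{lem}\label{lem:link}
Let $R$ be the rectangle with rows $i_1,i_2$ and columns $j_1,j_2$, and let $R'$ be the rectangle with rows $i'_1,i'_2$ and columns $j'_1,j'_2$. Suppose that the eight lines are distinct, that $R$ and $R'$ are disjoint, and that
\begin{enumerate}
\item[(a)] the columns $j_1,j_2$ alternate with the columns $j_1',j_2'$ along the knot;
\item[(b)] the eight corners, listed by decreasing height, are the two in the row $i_1$, the two in the row $i_1'$, the two in the row $i_2$, and the two in the row $i_2'$.
\end{enumerate}
Then some ordinary chord of $D$ has one foot on $R$ and the other on $R'$. The same holds with rows and columns interchanged.
\end{lem}

\begin{proof}
In $K_N$ the cycles $R$ and $R'$ are disjoint curves in a plane, so their linking number is zero. Erasing an ordinary chord is a crossing change between the two edges that carry its feet. If no such chord joins $R$ to $R'$, the linking number is still zero after all the ordinary chords have been erased. We show that it is then odd.

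Where a cycle goes straight through a double point, it runs out along a finger and back. This finger can be retracted, since the other cycle does not contain that double point. At a corner, the cycle follows the corresponding chord from one foot to the other. So each of the two cycles is made of four intervals of the skeleton and the four chords of its corners.

Modulo $2$, the linking number is the number of crossings at which $R'$ passes over $R$. By (b), these are the intersections of the two chords of $R'$ in the row $i_1'$ with the two chords of $R$ in the row $i_2$. The first two chords, with the interval of the row $i_1'$ between them, form a path in the half-plane from the column $j'_1$ to the column $j'_2$. The other two likewise give a path from the column $j_1$ to the column $j_2$. By (a) the ends of these paths alternate, so they intersect an odd number of times.

The argument does not use the fact that the rows precede the columns, so it applies with their roles interchanged.
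\end{proof}

\subsection{Descending diagrams}
Suppose that $D$ is descending. The left foot of every special chord lies on its row. Hence all the points of a row are higher than all the points of any row that is traversed later.

Consider the unit squares with rows $i,i+1$ and columns $j,j+1$, where $i\equiv j\equiv1\pmod q$. They are pairwise disjoint. Take two of them with $i<i'$ and $j\neq j'$. Their rows are traversed in the order $i,\,i',\,i+1,\,i'+1$, so (b) holds. Their columns alternate for the same reason, so (a) holds. By Lemma~\ref{lem:link}, each such pair of squares is joined by an ordinary chord, and different pairs need different chords. Therefore
\begin{equation}\label{eq:d}
d(K_N)\geq\frac12\left(\frac Nq\right)^2\left(\frac Nq-1\right)^2.
\end{equation}

\subsection{Arbitrary diagrams}
Now let $D$ be arbitrary, and let $N=q(2q)^L$. If both feet of an ordinary chord lie on edges of the grid, define its \emph{span} to be the distance, in the maximum norm, between the midpoints of these edges. We show that for each of the $L$ numbers
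$$s=q(2q)^k,\qquad 0\leq k<L,$$
there are at least $N^2/4q^4$ ordinary chords with span strictly between $s$ and $2qs$.

Divide the grid into $(N/2qs)^2$ \emph{blocks} of $2qs\times2qs$ points, and fix one block. Divide its rows into $2q$ groups of $s$ consecutive rows, and call every second group a \emph{window}. Label the $q$ windows, from bottom to top, by the pairs $(a,b)\in\{1,\dots,M\}^2$ in lexicographic order. In the window $(a,b)$ choose a row with residue $M(b-1)+a$; there are $s/q$ such rows. Choose $q$ columns in the same way. The chosen rows are ordered lexicographically by $(a,b)$ in the plane and by $(b,a)$ along the knot, and the same is true for the chosen columns.

The heights of the intersections of the chosen lines form an injective function on $\{1,\dots,M\}^4$. Pass to a product given by the theorem of Fishburn and Graham. By the symmetry in Lemma~\ref{lem:link}, we may assume that its leading coordinate is one of the two that label rows.

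Take four rows of the product with different values of the leading coordinate. They can be named $i_1,i_1',i_2,i_2'$ so that, on all the columns of the product, each of them is entirely higher than the next. Take four columns of the product of the form
$$j_1=(a,b),\quad j_2=(a,b'),\quad j_1'=(a',b),\quad j_2'=(a',b'),\qquad a<a',\quad b<b'.$$
Along the knot they come in the order $j_1,j_1',j_2,j_2'$. In the plane they come in the order $j_1,j_2,j_1',j_2'$, with gaps greater than $s$. So the rectangles $R$ and $R'$ are disjoint and satisfy (a) and (b). By Lemma~\ref{lem:link}, some ordinary chord has its feet inside the block, on two distinct chosen lines, and has span strictly between $s$ and $2qs$.

This holds for every choice of lines. Make the choices in the windows uniformly and independently at random. Two given distinct lines are both chosen with probability at most $(q/s)^2$. Hence at least $(s/q)^2$ chords of the required span have both feet in the block. Summing over the blocks gives $N^2/4q^4$ chords, as claimed.

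The ranges of spans for different $s$ are disjoint, so
\begin{equation}\label{eq:n}
n(K_N)\geq\frac{LN^2}{4q^4}.
\end{equation}
The numbers $N=q(2q)^L$ form a geometric progression, and $c(K_N)=O(N^2)$. Thus for every large $c$ we can choose $N$ with $c(K_N)\leq c$ and with $N^2$ at least a constant multiple of $c$. Then $L$ is at least a constant multiple of $\log c$, and \eqref{eq:d} and \eqref{eq:n} give Theorem~\ref{thm:lower}. \qed

\end{document}
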